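\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dfc}{\operatorname{def}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{White-Box Robust Furthest Neighbor Under Deletions\\ Requires Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study furthest neighbor search in a stream of insertions and deletions chosen by a \emph{white-box} adversary, which sees the memory of the algorithm. Let $n$ be the number of distinct points present when the query is asked. On an oblivious stream, Indyk's random projections give a $c$-approximation in $n^{O(1/c^2)}$ space. Banihashem et al.\ recently made such projections robust to white-box queries on a fixed point set. We prove that no algorithm keeps this guarantee when the updates are adaptive too. Approximating the furthest neighbor distance or the diameter within \emph{any} factor $c$ takes $\Omega(n)$ bits once the dimension exceeds $Cc^2\log(cn)$. Earlier lower bounds had exponent $O(1/c^2)$. Deterministic algorithms match both the dependence on $n$ and the dimension threshold. The proof is a single attack that defeats every small-space algorithm using $n^2\poly(c,\log n)$ weighted updates, and it extends to every norm that does not embed into $\ell_\infty$ in about $n$ dimensions. To complement it, we show that $n^{O(1/c^2)}$ space suffices on these streams if only the deletions and queries are adaptive.
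\end{abstract}

\section{Introduction}

A randomized algorithm is usually analyzed on inputs fixed before its coins are tossed. The analysis fails when the algorithm runs inside a loop that chooses inputs by watching it. The strongest standard model of this feedback is the white-box adversary~\cite{ABJ22}, which sees the entire state of the algorithm. Proximity problems in high dimensions are a natural test for robustness~\cite{CN20,AHKO26,BGG26}, because their best algorithms rely on random projections that an informed adversary can exploit.

\paragraph{Furthest neighbor and diameter.}
One would like a summary of a point set to use little space, to support deletions, and to withstand a white-box adversary. Any two of these are known to be compatible.
\begin{itemize}
\item Banihashem et al.~\cite{BGG26} answer all $c$-approximate furthest neighbor queries on a fixed set, even with the randomness exposed, in $n^{2/c^2}\poly(d,\log n)$ space.
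\item Indyk's projections~\cite{Ind03} handle oblivious insertions and deletions. They approximate the diameter in $n^{2/(c^2-1)}\poly(d,\log n)$ space~\cite{KPSW25,PSW26}.
\item The dynamic structures of~\cite{BGG25,HM26} maintain the diameter under white-box updates, but they store the points.
\end{itemize}

\paragraph{Our problem}
We consider a stream of weighted insertions and deletions in $\R^d$, followed by a query $q$. The algorithm need only estimate the distance from $q$ to its furthest point, so our lower bounds also cover algorithms that report a point. We write $m$ for the number of updates and $n$ for the number of distinct points present at the query (Section~\ref{sec:attack} gives the model). An attack on Indyk's structure appears in~\cite{BGG26}, but the same paper repairs that structure for a fixed set. This leaves the general question:
\begin{center}
\emph{Can the space bound $n^{O(1/c^2)}$ be kept when a white-box adversary chooses the updates?}
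\end{center}

\paragraph{Our contributions}
It cannot. Up to the bit length of an update, no algorithm does better than recovering the queried set exactly.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $c\ge1$, $n\ge C$ and $d\ge Cc^2\log(cn)$. Every white-box robust algorithm that $c$-approximates the furthest neighbor distance, the diameter, or the minimum enclosing radius in $\ell_2^d$ uses at least $n/C$ bits.

This holds for streams of $m=O(c^6n^2\log^4(cn))$ updates, with integer coordinates bounded by $\poly(c,d)$ and weights of $O(c^2\log(cn))$ bits.
\end{theorem}

Deterministic algorithms are a special case. To our knowledge, the best previous bounds in the parameter $n$ were those for oblivious streams, whose exponent $\tilde\Omega(1/c^2)$ vanishes as $c$ grows~\cite{PSW26,GH26}. For $c=\sqrt{\log n}$ and $d=\Theta(\log^2n)$, an oblivious stream needs polylogarithmic space, while a white-box stream needs $\Omega(n)$ bits.

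Theorem~\ref{thm:main} and Proposition~\ref{prop:det} together determine the white-box space complexity. For $c$ above an absolute constant it is
\[
\min\bigl\{\,n,\ 2^{\Theta(d/c^2)}\,\bigr\}
\]
up to factors polynomial in $c$, $d$ and $\log n$. For the lower bound in smaller dimension, apply the theorem with $\lfloor 2^{d/(Cc^2)}/c\rfloor$ in place of $n$. Both terms are attained deterministically.

The linear bound is not special to Euclidean space. For a norm $X$ on $\R^d$, let $N_X(c)$ be the least number of functionals $u_i$ of dual norm at most $1$ with $\max_i|\ip{u_i}{y}|\ge\|y\|/c$ for all $y$. We choose coordinates so that $\|y\|_\infty\le\|y\|\le\|y\|_1$, which Auerbach's lemma allows.

\begin{theorem}\label{thm:norm}
There is an absolute constant $C$ such that, for $c\ge1$ and $n\ge C$, the lower bound of $n/C$ bits holds in every norm $X$ with $N_X(34c)>n\,(2cd\log n)^C$. The streams have $n^2\poly(c,d,\log n)$ updates of $\poly(c,d,\log n)$ bits each.
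\end{theorem}

A condition of this kind is necessary, since $N_X(c)\poly(d,\log n)$ bits give a deterministic $O(c)$-approximation on such streams (Proposition~\ref{prop:det}).

Finally, adaptive \emph{insertions} are the source of the hardness. If the inserted points come from an $m$-point set fixed in advance, then $m^{O(1/c^2)}$ space suffices against white-box deletions and queries (Proposition~\ref{prop:fixed}).

\subsection{Techniques}

Consider an algorithm with $S$ bits of memory. We build two histories that leave it in the same state. They differ by one far point $p$ and by a vector supported on $O(S)$ points of a small ball. Deleting their common part gives two instances with very different answers. We record the unwanted part of the difference in a \emph{ledger}, which starts at $p$, and we move the ledger into the small ball in three steps.

\begin{enumerate}
\item \textbf{Cancelling a difference.} Reinsert the points of the ledger with random weights, hidden among $K-1$ decoy lists of the same distribution. The next state holds about $S/K$ bits on the true list. By Marton's inequality, the second history can use other weights that reach the same state and cancel half of the ledger, provided the ledger has more than about $S/K$ entries. The price is a new difference on the decoys. We double $K$ each time the ledger halves, so the whole ledger passes to the decoys using batches of size $\tilde O(S)$. Choosing the second weights requires seeing the state (Section~\ref{sec:base}).

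\item \textbf{Moving the difference.} We fix a secret direction $\theta$ and centers $z_j=p-j\theta$. The decoys of stage $j$ are drawn knowing only $z_j$, so they are nearly orthogonal to $\theta$. After $k$ stages the center is at distance $k\|\theta\|$ from $p$, while the ledger lies within $O(\sqrt k)\|\theta\|$ of the center (Section~\ref{sec:thread}).

\item \textbf{Erasing memory.} An algorithm that remembered the previous center could recognize the decoys. We therefore interleave $\tilde O(S)$ independent copies of the attack. Towards one of them, the algorithm behaves almost as if it had no memory between batches (Section~\ref{sec:final}).
\end{enumerate}

The usual route to white-box lower bounds is a reduction from deterministic two-party communication~\cite{ABJ22}. It cannot prove Theorem~\ref{thm:main}, because the two-party problem has a deterministic protocol of cost $m^{O(1/c^2)}$ (Section~\ref{sec:upper}).

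\paragraph{What is not proved.}
Our streams hold up to $\tilde O(n^2)$ points before the final deletions. As a function of the stream length or the peak size alone, the bound is therefore $\tilde\Omega(\sqrt m)$ for every constant $c$. Whether it can be raised to $\tilde\Omega(m)$ is open. The attack uses multiplicities. Each weight has $O(d)$ bits, comparable to a point, but we prove nothing for unit updates. We also make no claim about black-box or computationally bounded adversaries.

\subsection{Related Work}

\paragraph{Diameter in streams.}
Without deletions, a deterministic $(\sqrt2+\varepsilon)$-approximation needs only $d\cdot\poly(1/\varepsilon)$ words~\cite{AS15}. With deletions, Jiang, Krauthgamer and Sapir~\cite{JKS24} obtain space $2^{O(d/c^2)}$. Khanna et al.~\cite{KPSW25} prove polynomial lower bounds in general metrics, and we use their idea of deleting everything except one neighborhood and one far point. The closest results to ours are the Euclidean bounds against oblivious adversaries. Padaki, Singal and Waingarten~\cite{PSW26} prove $n^{\tilde\Omega(1/c^2)}$ for streams of unbounded length and magnitude. Giliberti and Hajiaghayi~\cite{GH26} prove $m^{\Omega(1/(c^2\log(c+1)))}$ for streams of $m$ unit updates. Indyk's algorithm caps all oblivious bounds at exponent $O(1/c^2)$.

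\paragraph{Adversarial streams.}
Hardt and Woodruff~\cite{HW13} attack linear sketches of the Euclidean norm. Differential privacy gives general defenses against black-box adversaries~\cite{HKM20}, and cryptography gives defenses against efficient white-box adversaries~\cite{ABJ22,FW23}.

\paragraph{Streaming versus sketching.}
Adding up differences that the algorithm misses at different times is the idea behind reductions from streaming to linear sketching~\cite{LNW14,KP20,JLY26}. Those reductions use streams whose length is at least the size of the universe, here $2^{\Omega(d)}$. Our attack works directly on a small, adaptively chosen part of the universe. Its interleaving step is a direct sum argument in the style of~\cite{BJKS04}.

\section{An Attack on Every Small-Space Algorithm}\label{sec:attack}

\paragraph{Formal problem definition and model.}
Points lie in $\mathcal U=\{-\Delta,\dots,\Delta\}^d$. An update $(v,w)$ adds an integer $w$ with $0<|w|\le W$ to the multiplicity $x_v$. Multiplicities never become negative. After at most $m$ updates, the set $P=\{v:x_v>0\}$ is promised to satisfy $1\le|P|\le n$, and one query is asked. It asks for $F(q)=\max_{v\in P}\|v-q\|$, for $\diam(P)$, or for the radius of the smallest ball containing $P$. An answer is valid if it lies between $1/c$ times the true value and the true value.

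An \emph{$S$-bit algorithm} has $2^S$ states. Each transition is an arbitrary function of the time, the state, the update and fresh coins, and the answer is produced in the same way. A \emph{white-box adversary} sees the state before choosing each update, and has unlimited computing power. The algorithm is \emph{white-box robust} if its answer is valid with probability at least $2/3$ against every such adversary that respects these limits.

Entropies are in nats, $[Q]=\{1,\dots,Q\}$, and $\one_v$ is the indicator vector of $v$. Table~\ref{tab:par} lists the parameters, given $S\ge1$ and $k\ge1$.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Parameter & Value & Meaning\\
\midrule
$k$ & $\Theta(c^2)$ in $\ell_2^d$ & stages\\
$\ell$ & least positive integer with $2^\ell\ge3200kS\ell$ & rounds per stage, $O(\log(2kS))$\\
$R$ & $(k+1)\ell$ & rounds in all\\
$Q_r$ & $4\cdot5^{r-1}$ & range of the weights in round $r$\\
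$N$ & $6400RS\ell$ & batch length\\
$L$ & $100RS$ & interleaved threads\\
\bottomrule
\end{tabular}
\caption{Attack parameters.}\label{tab:par}
\end{table}

\subsection{Base Step: Cancelling a Difference}\label{sec:base}

For a distribution $\nu$ on $[Q]^s$, let $\dfc(\nu)=s\ln Q-H(\nu)$ be its entropy deficiency. We use one known inequality.

\begin{lemma}[Marton~\cite{Mar86}]\label{lem:marton}
Every distribution $\nu$ on $[Q]^s$ has a coupling with the uniform distribution whose expected Hamming distance is at most $\sqrt{s\dfc(\nu)/2}$.
\end{lemma}

\begin{lemma}[shifting]\label{lem:shift}
Let $\nu$ be a distribution on $[Q]^s$, and let $a\in\Z^s$ satisfy $\|a\|_\infty\le Q/4$. There is a pair $(w,w')$, each with law $\nu$, such that
\[
\E\,\bigl|\{i: a_i+w'_i-w_i\ne0\}\bigr|\le\sqrt{2s\dfc(\nu)}+s/4 .
\]
\end{lemma}

\begin{proof}
Let $u$ be uniform on $[Q]^s$, and let $u'\in[Q]^s$ be $u-a$ reduced modulo $Q$. Then $u'$ is uniform too. Attach $w$ to $u$, and $w'$ to $u'$, by the coupling of Lemma~\ref{lem:marton}. Coordinate $i$ is counted only if $w_i\ne u_i$, or $w'_i\ne u'_i$, or $u_i-a_i\notin[Q]$. The last event has probability $|a_i|/Q\le1/4$.
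\end{proof}

A \emph{batch} is a finite list of insertions. A \emph{channel} is a randomized map from batches to $\{0,1\}^S$. A \emph{ledger} $D$ is a list of pairs $(v,a)$ with $v\in\Z^d$ and $a\in\Z$. It represents the vector $\sum a\one_v$, and $|D|$ is its length. Points may repeat in batches and in ledgers.

Until Section~\ref{sec:final}, we fix channels $\mathcal C_1,\dots,\mathcal C_R$, one for each round, each using fresh coins. All probabilities refer to the resulting experiment, which has finitely many outcomes. A round takes a random ledger $D$ together with a random variable $z$, called the \emph{hint}.

\begin{algorithm}[h]
\caption{Round $r$, with ledger $D$, hint $z$ and parameter $K$}\label{alg:round}
\begin{algorithmic}[1]
\State Let $E$ be the list of points of $D$. With fresh coins, draw $K-1$ independent \emph{decoy} lists from the conditional law of $E$ given $z$.
\State Place $E$ among them at a uniform position $I\in[K]$. The result $V=(E_1,\dots,E_K)$ is the \emph{pool}.
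\State Give each entry of $V$ an independent uniform weight in $[Q_r]$, forming $w$. Let $\sigma=\mathcal C_r(V,w)$.
\State Let $\nu$ be the law of $w$ given $(V,\sigma)$, and let $\nu_i$ be its marginal on the list $E_i$.
\State Apply Lemma~\ref{lem:shift} to $\nu_I$ and the coefficients of $D$. Extend this coupling to a coupling $\gamma$ of $\nu$ with itself, by completing each side according to $\nu$.
\State Draw $w'$ from $\gamma$, conditioned on the first side being $w$.
\State Add $w'-w$ to the coefficients of $D$, and remove the entries that become zero.
\State Output the decoy entries, with coefficients $w'-w$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[one round]\label{lem:round}
Suppose that the coefficients of $D$ have absolute value at most $5^{r-1}$, that $\E|D|\le b$, and that $K=\lceil32S/b\rceil$. Then:
\begin{enumerate}
\item the updated ledger has expected length at most $b/2$;
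\item the expected number of decoy entries is at most $32S$;
\item all new coefficients have absolute value at most $5^r$;
\item given everything that precedes line 3, the pairs $(w,\sigma)$ and $(w',\sigma)$ have the same law.
\end{enumerate}
\end{lemma}

\begin{proof}
The weights are fresh, and $\sigma$ depends only on $(V,w)$ and fresh coins. So given $\sigma$ and everything before line 3, $w$ has law $\nu$, and $(w,w')$ has law $\gamma$. This proves (4). Item (3) holds because $5^{r-1}+Q_r=5^r$. Item (2) holds because each decoy list has expected length $\E|D|\le b$ and $K-1<32S/b$.

For (1), condition on $z$ and $I$. The lists $E_1,\dots,E_K$ are then independent with a common law that does not depend on $I$. Since $I$ is independent of $z$, it is independent of $V$, and hence of $(V,\sigma)$. Subadditivity of entropy gives $\sum_i\dfc(\nu_i)\le\dfc(\nu)$. Therefore
\[
\E\dfc(\nu_I)=\frac1K\sum_{i=1}^K\E\dfc(\nu_i)\le\frac{H(w\mid V)-H(w\mid V,\sigma)}K\le\frac{H(\sigma)}K\le\frac SK .
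\]
By Lemma~\ref{lem:shift} and Cauchy--Schwarz, the expected updated length is at most
\[
\E\sqrt{2|D|\dfc(\nu_I)}+b/4\le\sqrt{2bS/K}+b/4\le b/2. \qedhere
\]
\end{proof}

\subsection{Moving the Difference Along a Route}\label{sec:thread}

The next definition contains all the geometry that we need.

\begin{definition}[route]
A \emph{$k$-stage route} consists of finite sets $C_1,\dots,C_k\subset\Z^d$ and a nonempty set $\Theta\subseteq C_1$. It has \emph{leak} at most $\beta$ if, for $\theta$ uniform in $\Theta$,
\[
\Pr[y+\theta\notin C_{j+1}]\le\beta\qquad\text{for all }j<k\text{ and }y\in C_j .
\]
Its \emph{stretch} is $\min_{\theta\in\Theta}\|k\theta\|\,/\max_{y\in C_k}\|y\|$.
\end{definition}

Fix a route with leak at most $\beta=1/(3200kS\ell)$. Let the integer $M\ge1$ bound the absolute values of all coordinates in the sets $C_j$, and put $\Lambda=400kMd$. Algorithm~\ref{alg:thread} runs $R$ rounds, and we call one run a \emph{thread}. The conditional laws needed in round $r$ are defined by induction on $r$. They depend only on $\mathcal C_1,\dots,\mathcal C_r$.

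\begin{algorithm}[h]
\caption{One thread}\label{alg:thread}
\begin{algorithmic}[1]
\State Draw $p\in\{0,\dots,\Lambda-1\}^d$ and $\theta\in\Theta$ uniformly and independently.
\State Put $z_j=p-j\theta$ and $B_j=z_j+C_j$. Let $D$ consist of the single entry $(p,-1)$.
\For{$j=1$ to $k$}
  \State If some point of $D$ is outside $B_j$, raise a flag and empty $D$.\label{ln:ball}
  \State $D^{\rm new}\gets$ the empty ledger.
  \For{$t=0$ to $\ell-1$}
     \State Run a round on $D$ with hint $z_j$ and $K=\lceil2^t/\ell\rceil$. Append its output to $D^{\rm new}$.
  \EndFor
  \State If $D$ is not empty, raise a flag. In either case, set $D\gets D^{\rm new}$.\label{ln:empty}
\EndFor
\State Run $\ell$ more rounds on $D$ with $K=1$.
\State If $|D|>3200S$, or some pool had more than $N$ entries, raise a flag.\label{ln:size}
\end{algorithmic}
\end{algorithm}

Let $x$ be the multiplicity vector of all the batches with the weights $w$, and let $x'$ be the one with the weights $w'$.

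\begin{lemma}[one thread]\label{lem:thread}
For all fixed channels, no flag is raised with probability at least $0.95$. In that case $x'-x=\one_p+\delta$, where $\delta$ is supported on at most $3200S$ points of $B_k$. Whether or not a flag is raised, all points in all pools lie in $B_1\cup\dots\cup B_k$.
\end{lemma}

\begin{proof}
\emph{The ledger.} Until a flag is raised, $D$ and the entries of $D^{\rm new}$ not yet moved into $D$ represent $x'-x-\one_p$. This holds at the start, and each round adds the same vector to both sides. By Lemma~\ref{lem:round}(3), all coefficients are at most $5^{r-1}$ in absolute value before round $r$.

After line~\ref{ln:ball} the points of $D$ lie in $B_j$, and rounds only remove entries from $D$. The set $B_j$ is determined by $z_j$, so the decoys of stage $j$ also lie in $B_j$. The last $\ell$ rounds have no decoys. This proves both statements about the support. It remains to bound the probability of a flag.

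\emph{Lengths.} We claim that $\E|D|\le32S\ell$ at the start of each stage. This is clear for $j=1$. Given the claim for stage $j$, apply Lemma~\ref{lem:round} in step $t$ with $b=32S\ell\,2^{-t}$, for which $\lceil32S/b\rceil=\lceil2^t/\ell\rceil$. At the end of the stage,
\[
\E|D|\le32S\ell\,2^{-\ell}\le\frac1{100k},\qquad \E|D^{\rm new}|\le32S\ell .
\]
The second bound continues the induction. By the first, line~\ref{ln:empty} raises a flag with total probability at most $0.01$.

In each of the last $\ell$ rounds, apply Lemma~\ref{lem:round} with $b=\max(\E|D|,32S)$, for which $K=1$. These rounds end with $\E|D|\le32S$. Every pool has expected size at most $32S\ell+32S\le64S\ell=N/(100R)$. By Markov's inequality, line~\ref{ln:size} raises a flag with probability at most $0.02$.

\emph{Geometry.} Line~\ref{ln:ball} raises no flag for $j=1$, since $p-z_1=\theta\in C_1$. Call $z$ \emph{central} if all its coordinates lie in $[kM,\Lambda-1-kM]$. All of $z_1,\dots,z_k$ are central except with probability $4kMd/\Lambda=0.01$. If $z$ is central, then $z+j\vartheta$ is a possible value of $p$ for every $\vartheta\in\Theta$. So $\theta$ is uniform in $\Theta$ given $z_j=z$.

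The decoy points of stage $j$ are functions of $z_j$ and fresh coins. They are therefore independent of $\theta$ given $z_j$. Such a point is $v=z_j+y$ with $y\in C_j$, and it lies in $B_{j+1}$ exactly when $y+\theta\in C_{j+1}$. Hence the probability that $z_j$ is central and some decoy point of stage $j$ is outside $B_{j+1}$ is at most
\[
\beta\,\E|D^{\rm new}|\le 32S\ell\beta=\frac1{100k}.
\]
So line~\ref{ln:ball} raises a flag with total probability at most $0.02$. The three bounds add up to $0.05$.
\end{proof}

\subsection{Erasing Memory and Final Construction}\label{sec:final}

Now fix an $S$-bit algorithm $\mathcal A$, and take $\Delta=\Lambda+2kM$. We run $L$ threads against $\mathcal A$ in $R$ sweeps. Sweep $r$ performs round $r$ of threads $1,\dots,L$ in this order.

Each round occupies exactly $N$ updates. A batch of length at most $N$ is padded with copies of the update $(\mathbf 0,1)$. A longer batch is replaced by padding alone. Let $s_{r,i}$ be the state of $\mathcal A$ just before round $r$ of thread $i$. The channel of that round is: start $\mathcal A$ in state $s_{r,i}$ at the corresponding time, feed it these $N$ updates, and output its state.

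Thread $i$ computes its conditional laws as in Section~\ref{sec:thread}, \emph{as if the channels that it has met were fixed in advance}. Round $r$ needs only $s_{1,i},\dots,s_{r,i}$, so a white-box adversary can do this. The channels do in fact depend on the thread's earlier batches. The next lemma shows that for some thread this dependence is weak.

\begin{lemma}[memory erasure]\label{lem:erase}
Some thread $i\in[L]$ raises no flag with probability at least $0.89$.
\end{lemma}

\begin{proof}
Let $\omega_i$ consist of the coins of thread $i$ and the coins that $\mathcal A$ uses in the time slots of thread $i$. The variables $\omega_1,\dots,\omega_L$ are independent. Put $\mathbf s_i=(s_{1,i},\dots,s_{R,i})$.

The whole run of thread $i$ is a function of $(\mathbf s_i,\omega_i)$. This includes the states that its channels output, which form $\mathbf s_{i+1}$ when $i<L$. By induction, $\mathbf s_i$ is a function of $(\mathbf s_1,\omega_{<i})$. By data processing, independence and the chain rule,
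\[
\sum_{i=1}^L I(\omega_i;\mathbf s_i)\le\sum_{i=1}^L I(\omega_i;\mathbf s_1,\omega_{<i})=\sum_{i=1}^L I(\omega_i;\mathbf s_1\mid\omega_{<i})\le H(\mathbf s_1)\le RS\ln2 .
\]
Choose $i$ with $I(\omega_i;\mathbf s_i)\le(\ln2)/100$. By Pinsker's inequality, the law of $(\mathbf s_i,\omega_i)$ is within total variation distance $0.06$ of the product of its marginals.

Under the product law, fixing $\mathbf s_i$ gives exactly the experiment of Section~\ref{sec:thread} with fixed channels. There, no flag is raised with probability at least $0.95$, by Lemma~\ref{lem:thread}. Raising a flag is an event determined by $(\mathbf s_i,\omega_i)$, so its probability changes by at most $0.06$.
\end{proof}

\begin{lemma}[routes give lower bounds]\label{lem:route}
Suppose there is a $k$-stage route with stretch greater than $2c$ and leak at most $1/(3200kS\ell)$. Then no $S$-bit algorithm is white-box robust for $c$-approximating any of the three quantities, with
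\[
n=4000S,\qquad m=O(k^3\ell^4S^2),\qquad \log W=O(k\ell),\qquad \Delta=O(kMd).
\]
\end{lemma}

\begin{proof}
Fix the index $i$ from Lemma~\ref{lem:erase}. It depends only on $\mathcal A$ and the route.

\emph{Two adversaries.} Adversary $0$ runs the $L$ threads as above. Adversary $1$ does the same, except in the rounds of thread $i$. There it draws $w'$ uniformly, feeds $(V,w')$ to the channel, observes $\sigma$, and then draws $w$ from $\gamma$ conditioned on the second side being $w'$. Both are legal white-box adversaries.

Condition on the past, the pool and the position $I$. As in Lemma~\ref{lem:round}(4), under either adversary $\sigma$ has the same law, and given $\sigma$ the pair $(w,w')$ has law $\gamma$. By induction over the rounds, the two adversaries generate the same joint law of the points $p$, directions $\theta$, pools, weights, ledgers, flags, and states between batches. We couple the two executions so that all of these coincide.

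\emph{The final deletions.} If thread $i$ has raised a flag, each adversary deletes everything and inserts a single point, so that the promise holds.

Otherwise, let $X$ and $X'$ be the total multiplicity vectors in executions $0$ and $1$. The other threads and the padding are the same in both. By Lemma~\ref{lem:thread},
\[
X'-X=\one_p+\delta,
\]
where $\delta$ is supported on at most $3200S$ points of $B_k$. Both adversaries now delete $\min(X_v,X'_v)$ copies of each point $v$, in a fixed order. They then insert $q=z_k$ and ask the query, at $q$ in the furthest neighbor case. These updates are legal in both executions. They are identical, and they start from the same state. So we may couple the coins of $\mathcal A$ to give the same answer.

\emph{The answers conflict.} Let $\rho=\max_{y\in C_k}\|y\|$. Then $B_k$ lies within distance $\rho$ of $q$, while $\|p-q\|=\|k\theta\|>2c\rho$. In particular $p\notin B_k$, so $X'_p-X_p=1$.

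In execution $0$, the final set lies within distance $\rho$ of $q$. Its three values are at most $\rho$, $2\rho$ and $\rho$. In execution $1$, the final set contains $p$ and $q$. Its three values exceed $2c\rho$, $2c\rho$ and $c\rho$. So no answer is valid in both executions. The two error probabilities sum to at least $0.89$, and one of them exceeds $1/3$.

\emph{Parameters.} Each final set has at most $3200S+2\le n$ points. There are at most $2LRN+1=O(R^3S^2\ell)=O(k^3\ell^4S^2)$ updates. Every weight is at most $LRN\cdot5^R$, and $\log S=O(\ell)$, so $\log W=O(k\ell)$. All points lie in $\mathcal U$ by Lemma~\ref{lem:thread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\lfloor n/4000\rfloor$ and $k=\lfloor8c^2\rfloor+1$. Then $\ell=O(\log(cn))$, so $d\ge16k\ell$ if $C$ is large enough. Take
\[
\Theta=\{-1,1\}^d,\qquad C_j=\{y\in\Z^d:\|y\|_2^2\le2jd\}.
\]
Clearly $\Theta\subseteq C_1$. For $y\in C_j$,
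\[
\|y+\theta\|_2^2\le2jd+2\ip y\theta+d .
\]
So $y+\theta\notin C_{j+1}$ implies $\ip y\theta>d/2$. By Hoeffding's inequality, this has probability at most
\[
\exp\Bigl(-\frac{(d/2)^2}{2\cdot2kd}\Bigr)=e^{-d/(16k)}\le2^{-\ell}\le\frac1{3200kS\ell}.
\]
The stretch is at least $k\sqrt d/\sqrt{2kd}=\sqrt{k/2}>2c$, and we can take $M=\lceil\sqrt{2kd}\,\rceil$. Lemma~\ref{lem:route} rules out $S$-bit algorithms on streams with the stated parameters.
\end{proof}

Theorem~\ref{thm:norm} needs only a different route, which we construct in Appendix~\ref{app:norm}.

\section{Matching Algorithms and Weaker Adversaries}\label{sec:upper}

This section shows that the lower bound is tight, and that it needs adaptive insertions. The ingredients are standard. Here $\tilde O$ hides factors polynomial in $d$ and $\log(cmW\Delta)$.

\begin{lemma}[power sums]\label{lem:power}
Let $g_1,\dots,g_h\in\Z^d$ have entries of $\tilde O(1)$ bits, and let $\lambda>0$. There is a deterministic linear sketch of $\tilde O(h)$ bits that $O(c)$-approximates the diameter, the radius, and $F(q)$ for every $q$, whenever
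\begin{equation}\label{eq:emb}
\lambda\|u-v\|\le\max_i|\ip{g_i}{u-v}|\le c\lambda\|u-v\|\qquad\text{for all }u,v\in P.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=2\lceil\log_2(2mW)\rceil$. Store $\sum_vx_vv$, and store $\sum_vx_v\ip{g_i}v^j$ for all $i\le h$ and $0\le j\le e$. These sums determine
\[
T_i=\sum_{u,v}x_ux_v\ip{g_i}{u-v}^e .
\]
The multiplicities are nonnegative integers with sum at most $mW$. So $T_i^{1/e}$ is within a factor $2$ of $\max_{u,v\in P}|\ip{g_i}{u-v}|$. By~\eqref{eq:emb}, this gives $\diam(P)$ within a factor $2c$. The radius lies between $\diam(P)/2$ and $\diam(P)$.

The sketch also gives the mean $\mu$ of the multiset. We have $F(q)\ge\|q-\mu\|$ by convexity, and $F(q)\ge\diam(P)/2$. Hence
\[
F(q)\le\|q-\mu\|+\diam(P)\le3F(q). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:det}
In every norm $X$, there is a deterministic exact algorithm with $\tilde O(n)$ bits, and a deterministic $O(c)$-approximation with $\tilde O(N_X(c))$ bits. For $X=\ell_2^d$ and $c\ge4$, we have $N_X(c)\le d\cdot2^{O(1+d/c^2)}$.
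\end{proposition}

\begin{proof}
Identify $\mathcal U$ with a set of nonzero elements of a prime field of size greater than $\max(|\mathcal U|,mW)$. Store $\sum_vx_vv^j$ for $0\le j<2n$. Vandermonde matrices are invertible, so these sums determine any multiplicity vector with at most $n$ nonzero entries.

For the second algorithm, multiply the $N_X(c)$ functionals by $\lceil cd\rceil$ and round their entries to integers. Rounding changes the value at $y$ by at most $\|y\|_1/2\le d\|y\|/2$. So~\eqref{eq:emb} holds for all points, with $3c$ in place of $c$, and Lemma~\ref{lem:power} applies.

In $\ell_2^d$, split the coordinates into $b=\min(d,\lfloor c^2/4\rfloor)$ nearly equal blocks. Take a $1/2$-net of the unit sphere of each block, with at most $5^{\lceil d/b\rceil}$ vectors. Some block carries a $1/\sqrt b$ fraction of the norm of $y$, and its net captures half of that. The distortion is at most $2\sqrt b\le c$.
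\end{proof}

\begin{proposition}\label{prop:fixed}
Let $c\ge3$, and suppose that all inserted points belong to a set $Y\subset\ell_2^d$ of at most $m$ points, fixed in advance but unknown to the algorithm. There is an algorithm with $\tilde O(m^{5/c^2})$ bits that, with probability $1-o(1)$, $O(c)$-approximates all three quantities at all times. The weights, deletions and queries may be chosen by a white-box adversary.
\end{proposition}

\begin{proof}
We use Indyk's embedding~\cite{Ind03}. Draw $h=\Theta(m^{5/c^2}\log^2m)$ standard Gaussian vectors $g_i$, and let $t=\sqrt{10\ln m}$. For a fixed $y\ne0$,
\[
\Pr\bigl[|\ip{g_i}y|>t\|y\|\bigr]\le2m^{-5},\qquad
\Pr\bigl[|\ip{g_i}y|\ge t\|y\|/c\bigr]=\Omega\bigl(m^{-5/c^2}/t\bigr).
\]
By a union bound, with probability $1-o(1)$ every difference $y$ of two points of $Y$ satisfies
\[
t\|y\|/c\le\max_i|\ip{g_i}y|\le t\|y\|.
\]
Multiply the vectors by $\lceil c\sqrt d\,\rceil$ and round their entries to integers. Then~\eqref{eq:emb} holds on $Y$ with $3c$ in place of $c$, and the entries have $\tilde O(1)$ bits with high probability. This event covers every subset of $Y$, so Lemma~\ref{lem:power} applies whatever the adversary does.
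\end{proof}

The same embedding gives the deterministic two-party protocol mentioned in the introduction. Alice holds a prefix of the stream. She picks vectors $g_i$ that satisfy~\eqref{eq:emb} on her own points, and sends them together with her sketch. Bob applies only the negative entries of his net update. He then has a valid sketch of Alice's surviving points, and he knows the points with a positive net update explicitly. This gives an $O(c)$-approximation with $\tilde O(m^{5/c^2})$ bits.

\appendix
\section{Proof of Theorem~\ref{thm:norm}}\label{app:norm}

Set
\[
S=\lfloor n/4000\rfloor,\qquad \alpha=\frac1{17c},\qquad k=\lceil d/\alpha^2\rceil,\qquad A=\lceil d/\alpha\rceil,\qquad \beta=\frac1{3200kS\ell}.
\]
In this appendix, a \emph{functional} always has dual norm at most $1$.

\paragraph{The directions.}
Let $\Theta_0=\{\theta\in\Z^d:A/2\le\|\theta\|\le A\}$, so that $|\Theta_0|\le(2A+1)^d$. Say that a functional $u$ \emph{covers} $\theta$ if $\ip u\theta>\alpha A$. We claim that some nonempty $\Theta\subseteq\Theta_0$ has at most a $\beta$ fraction of its elements covered by any one functional.

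Suppose not. Then the greedy algorithm covers all of $\Theta_0$ with at most $1+\beta^{-1}\ln|\Theta_0|$ functionals. Let $\|y\|=3A/4$, and round $y$ to a nearest integer vector $\theta$. We have $\|y-\theta\|\le d/2\le\alpha A/2$, so $\theta\in\Theta_0$. A functional $u$ that covers $\theta$ satisfies
\[
\ip uy\ge\alpha A/2\ge\|y\|/(34c).
\]
By homogeneity, $N_X(34c)\le1+\beta^{-1}\ln|\Theta_0|\le n(2cd\log n)^C$ when $C$ is large enough. This contradicts the hypothesis and proves the claim.

\paragraph{A smooth substitute for the norm.}
Let $\eta=k\alpha A$, so that $\eta\ge A$. Let $\zeta$ be uniform in the ball of radius $\eta$, and put $\Phi(y)=\E\|y+\zeta\|$. By Jensen's inequality and the triangle inequality,
\[
\|y\|\le\Phi(y)\le\|y\|+\eta .
\]
The norm is differentiable almost everywhere, and its gradient $u(\cdot)$ is a functional. Hence $\bar u(y)=\E\,u(y+\zeta)$ is a functional too.

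Fix $\theta\in\Theta$. The ball of radius $\eta$ and its translate by $\theta$ share a ball of radius $\eta-A/2$. So the total variation distance between $\zeta$ and $\zeta+\theta$ is at most $1-(1-A/(2\eta))^d\le dA/(2\eta)$. By convexity,
\[
\Phi(y+\theta)-\Phi(y)\le\E\ip{u(y+\theta+\zeta)}\theta\le\ip{\bar u(y)}\theta+\frac{dA^2}\eta\le\ip{\bar u(y)}\theta+\alpha A .
\]
Thus $\Phi(y+\theta)\le\Phi(y)+2\alpha A$ unless $\bar u(y)$ covers $\theta$.

\paragraph{The route.}
Let $C_j=\{y\in\Z^d:\Phi(y)\le2\eta+2j\alpha A\}$. Then $\Theta\subseteq C_1$, because $\Phi(\theta)\le A+\eta\le2\eta$. By the previous two paragraphs, the leak is at most $\beta$. Every point of $C_k$ has norm at most $2\eta+2k\alpha A=4\eta$, so the stretch is at least
\[
\frac{kA/2}{4k\alpha A}=\frac{17c}8>2c .
\]
Finally, $k$ and $M=\lceil4\eta\rceil$ are polynomial in $c$ and $d$. Lemma~\ref{lem:route} completes the proof. \qed

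\end{document}
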